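\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{De Giorgi's conjecture on hyperbolic space and other homogeneous Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}

\newcommand{\del}{\partial}
\newcommand{\calC}{\mathcal C}
\newcommand{\calS}{\mathcal S}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a double-well potential. We prove that a bounded solution of $\Delta u=F'(u)$ on $\HH^n$ which changes sign, and is monotone along a family of parallel geodesics, is a function of one variable. There is no restriction on $n$ and no hypothesis at infinity. This answers a question of Birindelli and Mazzeo. More generally, the statement holds on a nonflat homogeneous Hadamard manifold if and only if that manifold contains no flat plane. For the equation $\Delta u=\lambda(u^3-u)$, the change of sign can then be dropped from the hypotheses exactly when $\lambda$ exceeds the bottom of the spectrum. We also treat monotonicity along Killing fields, where the critical dimension is two.
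\end{abstract}

\section{Introduction}
Bounded solutions of the Allen--Cahn equation $\Delta u=u^3-u$ describe two phases, $u\approx\pm1$, separated by an interface. De Giorgi conjectured that such a solution on $\RR^n$, $n\le 8$, depends on only one variable if it is strictly monotone along a family of parallel lines. This was proved for $n=2$ in \cite{gg}, for $n=3$ in \cite{ac}, and by Savin \cite{S} for $n\le8$ when $u\to\pm1$ along the lines. It fails for $n\ge9$ \cite{dkw}. Recent preprints remove Savin's hypothesis for $n=4$ \cite{cf,ll} and up to $n=8$ \cite{oa}. If one assumes uniform convergence to $\pm1$ in place of monotonicity, as in the conjecture of Gibbons, then symmetry holds in all dimensions \cite{bbg,bhm,f}.

Birindelli and Mazzeo \cite{bm} proposed to study these problems on homogeneous Riemannian manifolds. They proved the analogue of Gibbons' conjecture on $\HH^n$: a solution with boundary values $+1$ and $-1$ on two complementary caps of the sphere at infinity is one-dimensional. They then asked about the analogue of De Giorgi's conjecture, that is, whether monotonicity suffices when nothing is assumed about boundary values. Later work produced many solutions without symmetry \cite{pp,ms}. On general Hadamard manifolds, \cite{oj} studies solutions which are assumed from the outset to be constant on horospheres. To our knowledge the question about monotone solutions has remained open even on $\HH^2$. The Euclidean methods do not carry over. The derivative of $u$ along a family of geodesics does not solve the linearized equation, and in any case stable solutions on $\HH^n$ need not be one-dimensional \cite{ms}.

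We answer this question on every nonflat homogeneous Hadamard manifold $X$. Thus $X$ is simply connected, has nonpositive curvature, and has a transitive isometry group. The equation is
\begin{equation}
\Delta u=f(u),\qquad f=F',
\label{eq}
\end{equation}
where
\begin{equation}
\begin{array}{l}
F\in\calC^3(\RR),\quad F\ge0,\quad F^{-1}(0)=\{-1,1\},\quad F''(\pm1)>0,\\
\mbox{and the only other critical point of $F$ is $0$.}
\end{array}
\label{condF}
\end{equation}
We set $\lambda=-f'(0)$. The potential need not be even. Since $F(-s)$ also satisfies (\ref{condF}), every statement about one phase has a mirror image for the other.

A {\em parallel family} is the family of gradient lines of a smooth function $t:X\to\RR$ with $|\nabla t|=1$ whose level sets are the orbits of a connected group of isometries. These lines are geodesics, and we write $\del_tu=\nabla u\cdot\nabla t$. A function is {\em one-dimensional} if it is a function of $t$ for some parallel family. In $\RR^n$ these are the usual notions. In $\HH^n$, $t$ is either a Busemann function, up to sign, or the signed distance from a totally geodesic hyperplane, up to a constant.

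To state the results we need a model for $X$. By Azencott and Wilson \cite{aw}, $X$ is a simply connected solvable group $N\rtimes A$ with a left-invariant metric. Here $N$ is nilpotent and nontrivial, $A$ is abelian (we include the Euclidean de Rham factor in $A$), the Lie algebras $\fn$ and $\fa$ are orthogonal, and some element of $\fa$ acts on $\fn$ with all eigenvalues of positive real part. The subgroup $A$ is flat and totally geodesic. If $\dim A=1$, the group also carries a negatively curved left-invariant metric \cite{he}, so $X$ is Gromov hyperbolic. Hence $X$ contains no totally geodesic flat plane exactly when $\dim A=1$. This case includes all homogeneous manifolds of negative curvature, in particular the noncompact symmetric spaces of rank one.

When $\dim A=1$ there is an upper half-space model
\[
X=\{z=(x,y):\ x>0,\ y\in N\}.
\]
It is determined by a derivation $D$ of $\fn$ with eigenvalues of positive real part, which generates automorphisms $\delta_x=x^D$ of $\fn$ and $N$. If $Y_i$ is an orthonormal basis of $\fn$, regarded as left-invariant fields on $N$, then $x\del_x$ and the $\delta_xY_i$ form an orthonormal frame of $X$, and
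\begin{equation}
\Delta=(x\del_x)^2-h\,x\del_x+\sum_i(\delta_xY_i)^2,\qquad h=\operatorname{tr}D>0.
\label{lap}
\end{equation}
The maps $T_{(r,\eta)}(x,y)=(rx,\eta\,\delta_ry)$ are isometries. The vertical lines are the geodesics ending at one ideal point, called $\infty$, and their lower ends identify the rest of $\del_\infty X$ with $N$. The number $h^2/4$ is the bottom of the spectrum of $-\Delta$. For $\HH^n$ we have $N=\RR^{n-1}$, $\delta_xy=xy$ and $h=n-1$.

A {\em character} is a homomorphism $\ell:N\to\RR$, or equivalently a linear form on $\fn$ vanishing on $[\fn,\fn]$. We check in \S2 that, in a suitable half-space model and up to an additive constant, each parallel family is of one of two types:
\begin{equation}
\begin{array}{ll}
\mbox{parabolic:}& t=\pm\log x,\\[2pt]
\mbox{hyperbolic:}& \sinh at=a\,\ell(y)/x^a.
\end{array}
\label{types}
\end{equation}
In the second, $a>0$ and $\ell$ is a character of norm one with $\ell\circ\delta_x=x^a\ell$.

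\begin{theo}
Let $X$ be a nonflat homogeneous Hadamard manifold of any dimension, and let $F$ satisfy (\ref{condF}).
\begin{itemize}
\item[i)] Suppose that $X$ contains no flat plane. Let $u$ be a bounded solution of (\ref{eq}) which changes sign and satisfies $\del_tu\ge0$ for some parallel family. Then the family is of hyperbolic type and $u=U(t)$, where $U$ is the unique solution of
\begin{equation}
U''+h\tanh(at)\,U'=f(U),\qquad U(\pm\infty)=\pm1.
\label{layer}
\end{equation}
\item[ii)] Suppose that $X$ contains a flat plane. Then there are a parallel family and a bounded solution $u$ such that $\del_tu>0$ and $u\to\pm1$ at the two ends of each geodesic of the family, but $u$ is not one-dimensional.
\end{itemize}
\label{th:main}
\end{theo}

So in negative curvature there is no critical dimension. Whether the change of sign has to be assumed depends on the strength of the nonlinearity.

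\begin{theo}
Suppose that $X$ contains no flat plane.
\begin{itemize}
\item[i)] If $\lambda>h^2/4$, then every nonconstant bounded solution with $\del_tu\ge0$ is of the form $U(t)$.
\item[ii)] If $f'\ge-h^2/4$ on $[0,1]$, then there is an infinite dimensional family of solutions with $0<u<1$ and $\del_xu>0$ which are not one-dimensional.
\end{itemize}
\label{th:sign}
\end{theo}

For $f(u)=\lambda(u^3-u)$ these two cases are complementary. In particular, {\em De Giorgi's conjecture for this equation is true on $\HH^n$ if and only if $\lambda>(n-1)^2/4$.}

Parallel lines in $\RR^n$ are also the orbits of a Killing field. This gives a second way to read the question in \cite{bm}, and it has a different answer.

\begin{theo}
Consider bounded solutions of (\ref{eq}) with $Ku>0$ for some Killing field $K$.
\begin{itemize}
\item[i)] If $X=\HH^2$ and $\lambda>1/4$, then each such solution equals $U(t)$, where $t$ is the signed distance from a geodesic.
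\item[ii)] On every nonflat homogeneous Hadamard manifold of dimension at least three, there is such a solution which changes sign and is not one-dimensional.
\end{itemize}
\label{th:killing}
\end{theo}

The main result is Theorem \ref{th:main} i), and the difficulty is to determine the boundary values of $u$. The endpoints of those geodesics along which $u\to1$ form an open set $\Omega$, about which nothing else is known at first. If $\Omega$ is not the whole set of forward endpoints, we use Bony's theorem on invariant sets \cite{bo} to find a point of $\del\Omega$ where dilations of $\Omega$ fill a half-space. Blowing up $u$ there gives a solution which decreases with $x$, is constant along one vertical line, and tends to $1$ over the half-space. An energy inequality for its lower envelope shows that no such solution exists. Once the boundary values are known, we conclude by a sliding argument in the spirit of \cite{bhm,f,bm}. We slide the profile $U$ rather than $u$, so we do not need the reflections and M\"obius maps used in \cite{bm}.

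Two ranges of parameters are not treated here. These are solutions of one sign when neither case of Theorem \ref{th:sign} applies, and Killing fields on $\HH^2$ when $\lambda\le1/4$.

\section{ODE solutions}
In this section and the next, $X$ contains no flat plane. We write $\xi=\log x$, and fix $\kappa>0$ such that $\|\delta_x\|\le Cx^\kappa$ on $\fn$ for $x\le1$.

Sub- and supersolutions are Lipschitz, take values in $[-1,1]$, and are understood weakly. We use two standard facts about them. The infimum of a uniformly Lipschitz family of supersolutions is a supersolution, by Kato's inequality and a monotone limit. Also, monotone iteration starting from a subsolution $\underline u$ converges to the least bounded solution $u\ge\underline u$, and $u$ lies below every supersolution which lies above $\underline u$.

\subsection{Parallel families}
For symmetric spaces the next lemma is contained in \cite{bt}.

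\begin{lemme}
Given a parallel family, the half-space model can be chosen so that, up to an additive constant, $t$ has one of the forms (\ref{types}).
\end{lemme}
\noindent{\bf Proof:} By \cite[Proposition 2.2]{bdt}, the level sets of $t$ are the orbits of a closed connected solvable group $H$. Such a group fixes an ideal point or preserves a flat \cite{ab}. The only flats here are points and geodesics, and $H$ is connected and fixes no point of $X$, so it fixes an ideal point. Since $N$ is transitive on $\del_\infty X\setminus\{\infty\}$, the isometry group either fixes $\infty$ or is transitive on $\del_\infty X$. In both cases we may assume that $H$ fixes $\infty$.

An isometry fixing $\infty$ permutes the vertical lines and the horospheres $x=\mbox{const}$. An isometry of a left-invariant metric on $N$ which fixes the identity $e$ is an automorphism \cite{wi}. Therefore the isometries fixing $\infty$ have the form
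\[
(x,y)\mapsto(rx,\eta\,\psi(y)),\qquad \psi\in\mbox{Aut}\,N,\quad \delta_r^{-1}\psi\ \mbox{orthogonal on}\ \fn .
\]
If $r=1$ on all of $H$, the orbits are horospheres and the family is parabolic.

Otherwise $H$ contains a one-parameter group $g_s$ with $r=e^s$. For $s\ll0$ it contracts $N$, so it has a fixed point there, which we move to $e$. Then $g_s(x,y)=(e^sx,\psi_sy)$. The automorphisms $\psi_{\log x}$ define the same metric as the $\delta_x$, so we may take them as the dilations of the model.

The stabilizer of $\infty$ has Lie algebra $\fn\oplus\fz$, where $\fz$ corresponds to the stabilizer of the axis $y=e$. That group is an extension of $\RR$ by a compact group, so $\mbox{Ad}(g_s)$, $s\in\RR$, is bounded on $\fz$. On $\fn$ it is contracting as $s\to-\infty$. Hence the invariant subspace $\fh$ splits as $(\fh\cap\fn)\oplus(\fh\cap\fz)$. The orbit of $(1,e)$ has tangent space $\RR\del_x\oplus(\fh\cap\fn)$, so $\fh\cap\fn$ is a dilation invariant subalgebra of codimension one in $\fn$. As $\fn$ is nilpotent, this subalgebra contains $[\fn,\fn]$. It is thus the kernel of a unit character $\ell$ with $\ell\circ\delta_x=x^a\ell$.

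It follows that $H$ contains $H_\ell=\{T_{(r,\eta)}:\ell(\eta)=0\}$, whose orbits are the level sets of $\ell(y)/x^a$. For the function $t$ in the second line of (\ref{types}), a direct computation gives
\begin{equation}
\nabla t=-\tanh(at)\,x\del_x+\sech(at)\,\delta_xV,\qquad \Delta t=h\tanh at,
\label{gradt}
\end{equation}
where $V\in\fn$ is the unit vector dual to $\ell$. In particular $|\nabla t|=1$. This function and the given one have the same level sets, so they agree up to a constant and a sign, and the sign can be absorbed into $\ell$. \hfill$\Box$

\medskip

We also need to know how the geodesics reach the boundary. Put $O=N$ if $t=-\log x$, and $O=\{\ell>0\}$ in the hyperbolic case.

\begin{lemme}
In these two cases, the gradient line through $z$ tends to a point $(0,\pi(z))$ as $t\to+\infty$, and $(\pi,t):X\to O\times\RR$ is a homeomorphism. Denote its inverse by $(\eta,t)\mapsto\gamma_\eta(t)$. For each $\eta\in O$:
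\begin{itemize}
\item[i)] as $z\to(0,\eta)$, we have $t(z)\to\infty$, $\pi(z)\to\eta$ and $|\nabla t+x\del_x|\to0$;
\item[ii)] the distance from $(x,\eta)$ to $\gamma_\eta$ tends to $0$ as $x\to0$.
\end{itemize}
\label{le:ends}
\end{lemme}
\noindent{\bf Proof:} Only the hyperbolic case needs an argument. Let $(x(t),y(t))$ be the gradient line through $z=(x,y)$, where $t_0=t(z)\ge0$. By (\ref{gradt}), $x(t)^a=x^a\cosh at_0/\cosh at$. The curve $\delta_x^{-1}(y^{-1}y(t))$, $t\ge t_0$, starts at $e$ and has velocity $\sech(at)\,\delta_{x(t)/x}V$. It therefore depends only on $t_0$ and has length at most $Ce^{-at_0}$. Hence
\[
\pi(z)=y\,\delta_x\omega(t_0),\qquad\mbox{where }\ \omega(t_0)\to e\ \mbox{ as }\ t_0\to\infty .
\]
Together with (\ref{types}) and (\ref{gradt}), this gives i) and ii). Finally $\ell(\omega(0))=1/a$, so $(x,y)\mapsto y\,\delta_x\omega(0)$ is a homeomorphism from $\{t=0\}$ onto $O$. \hfill$\Box$

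\subsection{The parabolic case}
A function of $s=-\log x$ solves (\ref{eq}) when $u''+hu'=f(u)$. Our barriers use the same equation with half of the damping, which leaves room for error terms.

\begin{lemme}
There is a solution of $\Psi''+\frac h2\Psi'=f(\Psi)$ on $[0,\infty)$ with $\Psi(0)=-1$, $\Psi(\infty)=1$, $\Psi'>\sqrt{2F(\Psi)}$ and $|\Psi''|\le C\Psi'$.
\label{le:Psi}
\end{lemme}
\noindent{\bf Proof:} Take the trajectory which increases to the saddle point $(1,0)$ as $s\to\infty$. It satisfies
\[
\tfrac12\Psi'(s)^2-F(\Psi(s))=\tfrac h2\int_s^\infty(\Psi')^2 .
\]
Followed backwards, its speed stays above a positive constant, so it reaches $-1$ in finite time. The last bound holds because $f^2\le CF$ on $[-1,1]$. \hfill$\Box$

\medskip

We extend $\Psi$ by $-1$ to $[-\infty,0]$. The next solution is the classical KPP front; it is needed only in \S4.

\begin{prop}
If $f'\ge-h^2/4$ on $[0,1]$, there is a solution $P(\xi)$ of $P''-hP'=f(P)$ with $P'>0$, $P(-\infty)=0$ and $P(\infty)=1$. The function $\mu=h/2-P''/P'$ is positive and bounded, and $1/\mu(\xi)\le|\xi|+C$ for $\xi\le0$.
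\label{pr:P}
\end{prop}
\noindent{\bf Proof:} Again take the trajectory which increases to $1$ as $\xi\to\infty$. The functions $Q=e^{-h\xi/2}P$ and $\psi=e^{-h\xi/2}P'$ tend to $0$ at $+\infty$ and satisfy
\[
Q''=\big(h^2/4+f(P)/P\big)Q,\qquad \psi''=\big(h^2/4+f'(P)\big)\psi .
\]
On the maximal interval $(\xi_0,\infty)$ where both are positive they are convex, hence strictly decreasing. So $\xi_0=-\infty$. The limit $P(-\infty)$ is a zero of $f$ in $[0,1)$, so it equals $0$.

The function $\mu=-\psi'/\psi>0$ satisfies $\mu'=\mu^2-(h^2/4+f'(P))$. It is bounded, since otherwise it would blow up in finite time. Moreover $(1/\mu)'\ge-1$, and integrating this from $\xi$ to $0$ gives the last assertion. \hfill$\Box$

\subsection{The hyperbolic case}
By (\ref{gradt}), $U(t)$ solves (\ref{eq}) when $U$ solves the equation in (\ref{layer}). For $\HH^n$ a monotone solution was found in \cite{bm} by minimization.

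\begin{prop}
Problem (\ref{layer}) has a solution with $U'>0$. Furthermore, any solution of this ODE with values in $[-1,1]$ and with $|U(t)|\to1$ as $|t|\to\infty$ is constant or strictly monotone.
\label{pr:U}
\end{prop}
\noindent{\bf Proof:} Let $\tanh at_0=1/2$. Then $\Psi(t-t_0)$ is a subsolution of the ODE. Its mirror image is a supersolution which equals $1$ for $t\ge-t_0$ and tends to $-1$ at $-\infty$. They are ordered, so a solution of (\ref{layer}) lies between them.

For $U$ as in the second assertion, $E=\frac12(U')^2-F(U)$ vanishes at $\pm\infty$ and $E'=-h\tanh(at)(U')^2$. Hence $E\ge0$. If $U$ is not constant then $|U|<1$, so $(U')^2\ge2F(U)>0$. \hfill$\Box$

\medskip

Uniqueness for (\ref{layer}) will follow from Proposition \ref{pr:gibbons}.

\section{One-dimensional symmetry of solutions}
We start with two consequences of the maximum principle at infinity. Let $w$ be bounded and continuous, and $\calC^2$ where it is close to its supremum. Then there are points $z_j$ with $w(z_j)\to\sup w$ and $\limsup\Delta w(z_j)\le0$. To find them, maximize $w-j^{-1}(1+d^2)^{1/2}$, where $d$ is the distance from a fixed point.

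\begin{lemme}
Bounded solutions of (\ref{eq}) satisfy $|u|\le1$ and $|\nabla u|\le C_0$, and they form a compact set in $\calC^2_{\rm loc}$. If $u$ is not constant then $|u|<1$. If $\inf u>0$ then $u\equiv1$.
\label{le:basic}
\end{lemme}
Indeed, the principle above gives $f(\sup u)\le0\le f(\inf u)$. The rest follows from the sign of $f$, elliptic estimates and the strong maximum principle.

\begin{lemme}
Let $\beta_s:X\to[-1,1]$, $s\ge s_0$, be continuous functions which depend continuously on $s$ in the uniform norm. Suppose that on the set where $\beta_s>-1$, the function $\beta_s$ is $\calC^2$ and
\[
\Delta\beta_s-f(\beta_s)\ge g(\beta_s),
\]
for a fixed $g\in\calC^0([-1,1])$ which is positive on $(-1,1)$. If $u$ is a bounded solution and $\limsup_{s\to\infty}\sup_X(\beta_s-u)\le0$, then $\beta_{s_0}\le u$.
\label{le:slide}
\end{lemme}
\noindent{\bf Proof:} Let $m(s)=\sup(\beta_s-u)$. If $m=m(s)>0$, the maximum principle at infinity gives a number $p$ with $-1\le p-m<p\le1$ and
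\[
g(p)+f(p)-f(p-m)\le0 .
\]
There is an $m_0>0$ such that this is impossible for $0<m<m_0$. For $p$ near $\pm1$ this is because $f$ is strictly increasing there. For all other $p$ it is because $g(p)$ has a positive lower bound. The continuous function $m(s)$ thus omits $(0,m_0)$, and it is less than $m_0$ for large $s$. So it is never positive. \hfill$\Box$

\subsection{Solutions with known boundary values}
We say that $u$ has {\em boundary value} $1$ on a set $B\subset N$ if $u(z)\to1$ whenever $z\to(0,\eta)$ with $\eta\in B$. This qualitative property implies an estimate which does not depend on $u$.

\begin{prop}
For each $\e>0$ there is a compact set $B_\e\subset N$ with the following property. If a bounded solution $u$ has boundary value $1$ on $y\,\delta_xB_\e$, then $u(x,y)\ge1-\e$.
\label{pr:barrier}
\end{prop}
\noindent{\bf Proof:} Fix $\phi\in\calC^\infty_0(N)$ with $0\le\phi\le1$ and $\phi(e)=1$. For a small $\e_0>0$ and $s\ge0$, set
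\begin{equation}
\tau=\kappa^{-1}\log(\e_0\phi(y))-\log x,\qquad \beta_s=\Psi(\tau-s).
\label{barrier}
\end{equation}
Where $\beta_s>-1$ we have $x^\kappa<\e_0\phi(y)$, and therefore
\[
|(\delta_xY_i)\phi|\le C\e_0\phi,\qquad |(\delta_xY_i)^2\phi|\le C\e_0^2\phi .
\]
By (\ref{lap}), $|\nabla\tau|^2=1+O(\e_0^2)$ and $\Delta\tau=h+O(\e_0^2)$ on this set. Using Lemma \ref{le:Psi}, we can fix $\e_0$ so small that
\[
\Delta\beta_s-f(\beta_s)=\big(|\nabla\tau|^2-1\big)\Psi''+\big(\Delta\tau-\tfrac h2\big)\Psi'\ge\tfrac h4\Psi'\ge\tfrac h4\sqrt{2F(\beta_s)}
\]
there.

Suppose that $u$ has boundary value $1$ on $\supp\phi$. The set $\{\beta_s>-1\}$ lies in $(0,e^{-s})\times\supp\phi$, where $u\to1$ uniformly as $s\to\infty$. Lemma \ref{le:slide} gives $u\ge\beta_0$. Choose $r>0$ with $\beta_0(r,e)\ge1-\e$, and let $B_\e=\delta_{1/r}(\supp\phi)$. This proves the claim at the point $(r,e)$, and the isometries $T_z$ carry it to every other point. \hfill$\Box$

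\medskip

We record the case of a half-space. With $R_\e=\max_{B_\e}|\log y|$, every character $\ell$ satisfies
\begin{equation}
y\,\delta_xB_\e\subset\{\ell>0\}\qquad\mbox{whenever}\quad \ell(y)>R_\e\,|\ell\circ\delta_x| .
\label{deep}
\end{equation}
The next result extends the hyperbolic case of the symmetry theorem in \cite{bm} to $X$.

\begin{prop}
Let $t$ be of hyperbolic type, and let $U$ be given by Proposition \ref{pr:U}. If a bounded solution $u$ has boundary value $1$ on $\{\ell>0\}$ and $-1$ on $\{\ell<0\}$, then $u=U(t)$.
\label{pr:gibbons}
\end{prop}
\noindent{\bf Proof:} Here $|\ell\circ\delta_x|=x^a$. By Proposition \ref{pr:barrier} and (\ref{deep}), $u\to1$ uniformly as $t\to+\infty$. Fix $s_0>0$. For $s\ge s_0$ let $\beta_s=U(\sigma)$, where $\sigma=t-s$. Then
\[
\Delta\beta_s-f(\beta_s)=h\big(\tanh a(\sigma+s)-\tanh a\sigma\big)U'(\sigma).
\]
The right side only decreases if $s$ is replaced by $s_0$. It then becomes a positive continuous function of $U(\sigma)\in(-1,1)$ which tends to $0$ at the endpoints. So Lemma \ref{le:slide} gives $u\ge U(t-s_0)$, and letting $s_0\to0$ we get $u\ge U(t)$. The mirror argument gives $u\le U(t)$. \hfill$\Box$

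\subsection{Blowing up at the boundary}
The two results of this subsection are the core of the proof. The first concerns an arbitrary open subset of $N$. For $\HH^n$ it is proved by touching the complement with a ball. In general the dilations are anisotropic, and the point of contact has to be chosen with more care.

\begin{lemme}
Let $O\subset N$ be open and connected, and let $\Omega$ be a nonempty proper open subset of $O$. There are a point $\eta\in O\setminus\Omega$, a sequence $r_j\to0$ and a character $\ell_*\ne0$ such that each compact subset of $\{\ell_*>0\}$ lies in $\delta_{r_j}^{-1}(\eta^{-1}\Omega)$ for all large $j$.
\label{le:tangent}
\end{lemme}
\noindent{\bf Proof:} Let $E=O\setminus\Omega$, and use exponential coordinates on $N$. An exterior normal at $\eta\in E$ is the conormal at $\eta$ of an open Euclidean ball in $\Omega$ which has $\eta$ on its boundary. A vector field is called tangent to $E$ if it is annihilated by all exterior normals. Bony \cite[\S2]{bo} proved that an integral curve in $O$ of a smooth tangent field lies in $E$ as soon as it meets $E$, and that brackets of smooth tangent fields are tangent. Thus the left-invariant tangent fields form a subalgebra $\fk\subset\fn$. Since $O$ is connected, exterior normals exist, and so $\fk\ne\fn$.

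Let $\fn_b$ be the sum of the generalized eigenspaces of $D$ for the eigenvalues with real part $b$. Then $[\fn_b,\fn_{b'}]\subset\fn_{b+b'}$, so the map $\sigma_r$ which acts by $r^b$ on each $\fn_b$ is an automorphism. We have $\delta_r=\sigma_rQ_r$, where the automorphisms $Q_r^{\pm1}$ have norms bounded by a power of $|\log r|$ as $r\to0$.

From now on let $b$ be the least weight with $\fn_b\not\subset\fk$. There is an exterior normal, at some $\eta\in E$, which does not vanish on $\fn_b$. After a left translation we may take $\eta=e$. We then have a smooth function $\phi$ such that
\[
\phi(e)=0,\qquad\{\phi>0\}\subset\Omega,\qquad d\phi_e|_\fk=0,\qquad d\phi_e|_{\fn_b}\ne0 .
\]
Let $\fm$ be the subalgebra generated by the $\fn_{b'}$ with $b'<b$. It is $\sigma_r$-invariant and contained in $\fk$. Let $\ell_0$ be the linear form which equals $d\phi_e$ on $\fn_b$ and vanishes on the other weight spaces. It vanishes on $\fm$. A bracket of two homogeneous elements either lies in $\fm$ or has weight greater than $b$. Hence $\ell_0$ is a nonzero character.

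Choose a $\sigma_r$-invariant linear complement $\fp$ of $\fm$; its weights are at least $b$. The map $\fp\times\fm\to N$, $(Z,M)\mapsto\exp Z\exp M$, is a diffeomorphism near the origin and commutes with $\sigma_r$, so it is a global diffeomorphism. Write $y=\exp Z(y)\exp M(y)$. The components of $Z(y)$ are smooth and homogeneous under $\sigma_r$, so they are polynomials. Also $\ell_0(Z(y))=\ell_0(y)$ and $Z(\delta_ry)=\sigma_rZ(Q_ry)$. Taylor's formula now gives, for some $\vartheta>0$ and uniformly for $y$ in compact sets,
\begin{equation}
\phi\big(\exp Z(\delta_ry)\big)=r^b\,\ell_0(Q_ry)+O(r^{b+\vartheta}).
\label{taylor}
\end{equation}

Choose $r_j\to0$ so that the unit characters $\ell_0\circ Q_{r_j}/|\ell_0\circ Q_{r_j}|$ converge, and call the limit $\ell_*$. The norm $|\ell_0\circ Q_r|$ is bounded below by a negative power of $|\log r|$. So if $y$ stays in a compact subset of $\{\ell_*>0\}$, then (\ref{taylor}) is positive for $r=r_j$ and $j$ large. This means that $\exp Z(\delta_{r_j}y)\in\Omega$. That point is joined to $\delta_{r_j}y$ by an integral curve of $M(\delta_{r_j}y)\in\fk$ which stays near $e$, hence in $O$. By Bony's theorem, $\delta_{r_j}y\in\Omega$. \hfill$\Box$

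\medskip

The second result excludes the solution which the blow-up would produce.

\begin{prop}
Let $c\in(-1,1)$ and let $\ell\ne0$ be any character. There is no bounded solution $v$ of (\ref{eq}) such that
\begin{itemize}
\item[i)] $\del_xv\le0$;
\item[ii)] $v(x,e)=c$ for all $x>0$;
\item[iii)] $v(x,y)\to1$ as $\ell(y)\to+\infty$, uniformly for $x$ in compact subsets of $(0,\infty)$.
\end{itemize}
\label{pr:liouville}
\end{prop}
\noindent{\bf Proof:} Suppose that $v$ exists. The distance from $(x,y)$ to $(x,e)$ equals that from $(1,\delta_x^{-1}y)$ to $(1,e)$, so it tends to $0$ as $x\to\infty$. By the gradient bound, $v(x,y)\to c$ as $x\to\infty$. By i), $v\ge c$ everywhere. Define
\[
w(\xi,l)=\inf\{v(e^\xi,y):\ \ell(y)\ge l\},\qquad(\xi,l)\in\RR^2 .
\]
The function $w(\log x,\ell(y))$ is the infimum of the solutions $v(x,\eta y)$ over all $\eta$ with $\ell(\eta)\ge0$. It is therefore a supersolution on $X$, with Lipschitz constant $C_0$. Each $(\delta_xY_i)\ell$ is constant on $N$. So (\ref{lap}) gives, in the sense of distributions,
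\begin{equation}
w_{\xi\xi}-hw_\xi+p(\xi)^2w_{ll}\le f(w),\qquad p(\xi)=|\ell\circ\delta_{e^\xi}| .
\label{super}
\end{equation}
In addition $-C_0\le w_\xi\le0$ and $w_l\ge0$. We have $w=c$ for $l\le0$, and $w\to1$ as $l\to\infty$, locally uniformly in $\xi$.

Let $0\le\zeta\in\calC_0^\infty(\RR)$. Let $\chi(l)$ equal $1$ for $l\le k$, equal $0$ for $l\ge k+1$, and be linear in between. Mollify (\ref{super}) in the variable $l$ only; this commutes with the operator on the left. If $\tilde w$ is the mollification of $w$, then $\zeta(\xi)\chi(l)\tilde w_l$ is nonnegative, Lipschitz and compactly supported, so it is an admissible test function. Integrate by parts, using $2\tilde w_\xi\tilde w_{l\xi}=(\tilde w_\xi^2)_l$ and $2\tilde w_l\tilde w_{ll}=(\tilde w_l^2)_l$. Only first derivatives remain, so we may remove the mollification. The result is
\begin{multline*}
\iint(\zeta'+h\zeta)\,\chi\,(-w_\xi w_l)\,dl\,d\xi+\frac12\int\zeta\int_k^{k+1}\big(p^2w_l^2-w_\xi^2\big)\,dl\,d\xi\\
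\le\iint\zeta\chi f(w)w_l\,dl\,d\xi=\int\zeta\Big(\int_k^{k+1}F(w)\,dl-F(c)\Big)\,d\xi .
\end{multline*}
The terms containing $h$ and $p^2$ are nonnegative. The term containing $\zeta'$ is at least $-2C_0\int|\zeta'|$, since $\int w_l\,dl\le2$. For the remaining term, $w_\xi^2\le-C_0w_\xi$ gives
\[
\int\zeta\int_k^{k+1}w_\xi^2\,dl\,d\xi\le C_0\int\zeta'\int_k^{k+1}(w-1)\,dl\,d\xi\longrightarrow0\qquad\mbox{as }k\to\infty .
\]
Since $F(1)=0$, we obtain in the limit
\[
F(c)\int\zeta\,d\xi\le2C_0\int|\zeta'|\,d\xi .
\]
But $F(c)>0$, so this fails for a cutoff function $\zeta$ which equals $1$ on a long enough interval. \hfill$\Box$

\subsection{Monotone solutions}
\begin{theo}
Let $t$ and $O$ be as in Lemma \ref{le:ends}. If $u$ is a bounded solution which is positive somewhere and satisfies $\del_tu\ge0$, then $u$ has boundary value $1$ on all of $O$.
\label{th:bv}
\end{theo}
\noindent{\bf Proof:} For $\eta\in O$ let $u^+(\eta)=\lim_{t\to\infty}u(\gamma_\eta(t))$, and let $\Omega=\{u^+>0\}$. This set is nonempty.

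If $\eta\in\Omega$, there are $t_0$ and $\e>0$ such that $u(\gamma_{\eta'}(t))\ge\e$ for all $t\ge t_0$ and all $\eta'$ near $\eta$. So $\Omega$ is open, and by Lemma \ref{le:ends} i), $u\ge\e$ in a neighbourhood of $(0,\eta)$. If $z_j\to(0,\eta)$, then every subsequential limit of $u\circ T_{z_j}$ is a solution which is at least $\e$ everywhere. It equals $1$ by Lemma \ref{le:basic}, so $u(z_j)\to1$. Thus $u$ has boundary value $1$ on $\Omega$.

Suppose that $\Omega\ne O$, and take $\eta$, $r_j$ and $\ell_*$ from Lemma \ref{le:tangent}. Put $c=u^+(\eta)$. Then $c\le0$, and $c>-1$ because $u>-1$ and $u$ is nondecreasing along $\gamma_\eta$. After passing to a subsequence, the solutions
\[
u_j(x,y)=u(r_jx,\eta\,\delta_{r_j}y)
\]
converge in $\calC^2_{\rm loc}$ to a solution $v$. Lemma \ref{le:ends} i) gives $\del_xv\le0$. Lemma \ref{le:ends} ii) and the gradient bound give $v(x,e)=c$ for every $x$.

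Finally, $u_j$ has boundary value $1$ on $\delta_{r_j}^{-1}(\eta^{-1}\Omega)$. If $\ell_*(y)>R_\e|\ell_*\circ\delta_x|$, then by (\ref{deep}) this set contains $y\,\delta_xB_\e$ for large $j$. Proposition \ref{pr:barrier} then gives $u_j(x,y)\ge1-\e$, and hence $v(x,y)\ge1-\e$. So $v$ has all three properties in Proposition \ref{pr:liouville}, which is a contradiction. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{th:main} i):} The hypotheses are preserved when $u$, $t$ and $F(s)$ are replaced by $-u$, $-t$ and $F(-s)$. If the family is parabolic, we may therefore assume that $t=-\log x$. By Theorem \ref{th:bv}, $u$ has boundary value $1$ on all of $N$. Then $u\equiv1$ by Proposition \ref{pr:barrier}, although $u$ changes sign.

So the family is hyperbolic. Theorem \ref{th:bv} and its mirror image show that $u$ has boundary value $1$ on $\{\ell>0\}$ and $-1$ on $\{\ell<0\}$. By Proposition \ref{pr:gibbons}, $u=U(t)$. \hfill$\Box$

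\medskip

\noindent{\bf Proof of Theorem \ref{th:sign} i):} It suffices to show that every nonconstant bounded solution changes sign. This is the familiar spectral threshold for KPP equations; see \cite{mpt} for $\HH^n$.

The volume form is $e^{-h\xi}d\xi\,dy$. Fix $0\ne\phi\in\calC^\infty_0(N)$, and let $\zeta$ be a cutoff function for a long interval on which $\xi\ll0$. The Rayleigh quotient of $e^{h\xi/2}\zeta(\xi)\phi(y)$ is then as close as we like to $h^2/4$. So some ball $B$ has first Dirichlet eigenvalue $\lambda_1<\lambda$.

Suppose that $u\ge0$ is a nonconstant bounded solution. Then $u>0$, and $\inf u=0$ by Lemma \ref{le:basic}. Choose $z_j$ with $u(z_j)\to0$. By compactness and the strong maximum principle, $u_j=u\circ T_{z_j}\to0$ uniformly on $B$. Hence $-\Delta u_j>\lambda_1u_j$ on $B$ for large $j$, which is impossible for a positive function. The case $u\le0$ is the mirror image. \hfill$\Box$

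\subsection{Killing fields on the hyperbolic plane}
\noindent{\bf Proof of Theorem \ref{th:killing} i):} The function $Ku>0$ solves the linearized equation. So $u$ is stable, meaning that $-\Delta+f'(u)\ge0$ on $\calC_0^\infty$. Stability is preserved by isometries and by locally uniform limits. The solution $0$ is not stable, since $\lambda>1/4$. As $K$ has no zeros, we may assume that $K=\del_y$ or $K=x\del_x+y\del_y$.

Let $\calS$ be the set of bounded stable solutions $v$ with $v_y\ge0$. It is compact and invariant under the $T_z$. If $v\in\calS$ does not depend on $y$, then $E=\frac12v_\xi^2-F(v)$ is bounded and $E'=v_\xi^2$. So $v_\xi\in L^2$, and every limit of translates of $v$ as $\xi\to\pm\infty$ is a stable constant, that is, $1$ or $-1$. Hence $E(\pm\infty)=0$ and $v\equiv\pm1$.

Every other $v\in\calS$ has $v_y>0$ by the strong maximum principle, and by the previous paragraph it tends to $\pm1$ as $y\to\pm\infty$. By compactness and invariance, there are constants $c_\e>0$ such that all $v\in\calS$ satisfy
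\begin{equation}
xv_y\ge c_\e\qquad\mbox{wherever}\quad|v|\le1-\e .
\label{steep}
\end{equation}

If $K=\del_y$, then $u\in\calS$. By (\ref{steep}) and the gradient bound, its zero set is a Lipschitz graph $y=g(x)$, $x>0$. Also $\pm u\ge1-\e$ where $\pm(y-g(x))\ge x/c_\e$. So $u$ has boundary values $\pm1$ on the two sides of $g(0+)$, and Proposition \ref{pr:gibbons} applies.

In the other case write $(x,y)=e^\sigma(\sech\rho,\tanh\rho)$. Then $K=\del_\sigma$, and the metric is $d\rho^2+\cosh^2\!\rho\,d\sigma^2$. If $\rho(z_j)\to\pm\infty$, the pullbacks of $K/\cosh\rho(z_j)$ by $T_{z_j}$ converge to $\pm\del_y$. So the limits of $u\circ T_{z_j}$ lie in $\calS$, up to a reflection. By (\ref{steep}) there are numbers $\rho_\e$ such that
\[
u_\sigma\ge\tfrac12c_\e\cosh\rho\qquad\mbox{wherever}\quad|u|\le1-\e\ \mbox{ and }\ |\rho|\ge\rho_\e .
\]
Consider one component of $\{|\rho|\ge\rho_{1/2}\}$. If $u$ vanishes somewhere in it, its zero set there is a graph $\sigma=g(\rho)$ over the whole half-line, with $|g'|\le C\sech\rho$. Then $g$ has a finite limit, and $u$ has boundary values $-1$ and $+1$ on the two sides of the corresponding ideal point. If $u$ does not vanish there, the same inequality forces $|u|>1-\e$ once $|\rho|$ is large. In either case, on each of the half-lines $y>0$ and $y<0$, $u$ has boundary values $\pm1$ away from at most one jump, and these values are nondecreasing in $|y|$.

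Suppose that the boundary values on the two sides of $y=0$ agree. The limit $u^-(\rho)=\lim_{\sigma\to-\infty}u$ solves the ODE in (\ref{layer}) with $h=a=1$. By Proposition \ref{pr:barrier} or its mirror image, $u$ is uniformly close to the common value when $|\rho|$ and $-\sigma$ are large. Proposition \ref{pr:U} then shows that $u^-$ is constant. So $u$ has the same boundary value at $y=0$ itself. The same argument applies at $\infty$.

Thus $u$ extends continuously, with values $\pm1$, to the circle at infinity except where these values jump, and there are either no jumps or two. If there are none, then $u$ is constant by Proposition \ref{pr:barrier}, which is excluded. If there are two, we move them to $0$ and $\infty$ and apply Proposition \ref{pr:gibbons}. \hfill$\Box$

\section{Non-symmetric solutions}
It remains to prove part ii) of each of the three theorems.

\subsection{Spaces with a flat plane}
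Let $r=\dim A\ge2$. Define $\varrho\in\fa$ by $\varrho\cdot Z=\operatorname{tr}(\operatorname{ad}Z|_\fn)$ for $Z\in\fa$; then $c=|\varrho|>0$. The projection $X\to\fa$, $y\exp Z\mapsto Z$, is a Riemannian submersion. Take orthonormal coordinates $(\xi',t)$ on $\fa\cong\RR^r$ with $t=-\varrho\cdot Z/c$. Then $t$ defines a parallel family, whose level sets are the orbits of $N\rtimes\exp(\varrho^\perp)$. The volume form is $e^{ct}dy\,d\xi'dt$, so a function $W(\xi',t)$ solves (\ref{eq}) if and only if
\[
\Delta_{\RR^r}W+cW_t=f(W).
\]

This is the equation for travelling waves of speed $c$. Chen, Guo, Hamel, Ninomiya and Roquejoffre \cite[Theorem 1.1]{cg} proved the following under (\ref{condF}). For every $r\ge2$ and $c>0$, it has a solution $W=W(|\xi'|,t)$ with $W_t>0$ and $W\to\pm1$ as $t\to\pm\infty$. Let $u$ be its lift to $X$.

Suppose that $u$ is a function of $\tilde t$ for some parallel family. Since $\nabla u\ne0$, $\tilde t$ is $N$-invariant. It descends to a smooth function with unit gradient on all of $\RR^r$, and such a function is affine. The symmetry of $W$ in $\xi'$ then forces $W=W(t)$. Multiplying the equation by $W'$ gives $c\int(W')^2=F(1)-F(-1)=0$, a contradiction. This proves Theorem \ref{th:main} ii).

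The solution $u$ is also strictly increasing under left translation by $\exp(-s\varrho)$. So Theorem \ref{th:killing} ii) holds for these spaces.

\subsection{Solutions of one sign}
Now let $X$ contain no flat plane, and assume that $f'\ge-h^2/4$ on $[0,1]$. Non-symmetric perturbations of the front $P$ on $\HH^n$ were obtained in \cite[\S4]{bm} from the implicit function theorem. We use barriers instead, which also give monotonicity and cover the case $\lambda=h^2/4$.

\begin{prop}
There is an $\e>0$ such that for every $\chi\in\calC^\infty_0(N)$ with $0\le\chi\le1$, equation (\ref{eq}) has a solution $u=P(\xi+\theta)$ with $0\le\theta\le\e$, $\del_xu>0$, and $\theta(x,y)\to\e\chi(y)$ as $x\to0$. If $\chi\not\equiv0$, then $u$ is not one-dimensional.
\end{prop}
\noindent{\bf Proof:} On the region $\xi<-R^2/4$, let $g(\xi)=R|\xi|^{-1/2}<2$ and $\theta_\pm=\e(\chi\pm g)$. With $P$, $P'$ and $\mu$ evaluated at $\xi+\theta_\pm$, we compute
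\[
\frac{\Delta\big(P(\xi+\theta_\pm)\big)-f(P)}{\e P'}=\pm(g''-2\mu g')+\Delta\chi+\e\big(\tfrac h2-\mu\big)\big((g')^2+|\nabla\chi|^2\big).
\]
Here $g'=g/(2|\xi|)$ and $g''=3g/(4\xi^2)$. If $\e\le1$ and $R$ is large, then $\mu\ge0.9/|\xi|$ by Proposition \ref{pr:P}, and so
\[
g''-2\mu g'\le-\frac{g}{8\xi^2}.
\]
On the other hand $\mu$ is bounded, $(g')^2\le g/(2\xi^2)$, and $|\Delta\chi|+|\nabla\chi|^2\le C_\chi e^{2\kappa\xi}$. Take $\e$ small, independently of $\chi$, and then $R$ large. Then $P(\xi+\theta_+)$ is a supersolution and $P(\xi+\theta_-)$ is a subsolution in this region.

Where $\xi\ge-R^2$ we have $\theta_-\le0$ and $\theta_+\ge\e$. Hence
\[
P\big(\xi+\max(0,\theta_-)\big)\le P\big(\xi+\min(\e,\theta_+)\big)
\]
extend, by $P(\xi)$ and $P(\xi+\e)$ respectively, to a subsolution and a supersolution on $X$. A solution $u$ between them has the stated bounds and limit.

The difference $w=u-P(\xi)$ satisfies $|\Delta w|\le C|w|$. Since $P''/P'$ is bounded, $0\le w\le C\e P'(\xi)$, and $P'$ varies by a bounded factor on unit balls. Interior estimates give $|\nabla w|\le C\e P'(\xi)$, with $C$ independent of $\chi$. So $x\del_xu\ge(1-C\e)P'(\xi)>0$ if $\e$ is small.

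Finally, suppose that $u$ is a function of $t$ for some parallel family. Since $\nabla u\ne0$, we may take this function to be increasing. Along each geodesic of the family $u\to\sup u=1$, and therefore $x\to\infty$. Only vertical geodesics have this property. So $u$ depends only on $x$, and $\chi\equiv0$. \hfill$\Box$

\medskip

This proves Theorem \ref{th:sign} ii).

\subsection{Solutions monotone along a Killing field}
Finally, let $X$ contain no flat plane and let $\dim X\ge3$. We prescribe boundary values by barriers, as was done on $\HH^n$ in \cite{pp}. A nilpotent Lie algebra of dimension at least two has two independent characters $\ell_1,\ell_2$. Choose $Y\in\fn$ with $\ell_1(Y)=1$ and $\ell_2(Y)=0$, and put
\[
\Omega_+=\{\ell_1>0,\ |\ell_2|>1\},\qquad\Omega_-=N\setminus\overline{\Omega_+}.
\]

Let $\beta_0$ be the subsolution in (\ref{barrier}). Let $\underline u$ be the supremum of $\beta_0\circ T_{(r,\eta)}^{-1}$ over all $(r,\eta)$ with $\eta\,\delta_r(\supp\phi)\subset\Omega_+$. This is a subsolution which has boundary value $1$ on $\Omega_+$ and equals $-1$ where $y\notin\Omega_+$. The mirror construction gives a supersolution $\overline u$ which has boundary value $-1$ on $\Omega_-$ and equals $1$ where $y\notin\Omega_-$. Thus $\underline u\le\overline u$, and the least solution $u\ge\underline u$ has boundary values $\pm1$ on $\Omega_\pm$.

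Let $K$ generate the isometries $L_s=T_{(1,\exp sY)}$. For $s\ge0$ they map $\Omega_+$ into itself, so $u\circ L_s\ge\underline u\circ L_s\ge\underline u$. By minimality, $u\circ L_s\ge u$. The boundary values of $u$ are not invariant under $L_s$, so $Ku>0$ by the strong maximum principle.

If $u$ were one-dimensional, it would be monotone along a parallel family, since $\nabla u\ne0$. By Theorem \ref{th:main} it would equal $U(t)$. The set of ideal points at which $u$ tends to $1$ would then be an open half-space in some model. That is a cell of dimension at least two, and it stays connected when a point is removed. But after removing $\infty$, this set lies between $\Omega_+$ and $\overline{\Omega_+}$, so it is disconnected. This completes the proof of Theorem \ref{th:killing} ii).

\begin{thebibliography}{99}
\bibitem{ab} S. Adams, W. Ballmann, Amenable isometry groups of Hadamard spaces, Math. Ann. 312 (1998), 183--195.
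\bibitem{ac} L. Ambrosio, X. Cabr\'e, Entire solutions of semilinear elliptic equations in $\RR^3$ and a conjecture of De Giorgi, J. Amer. Math. Soc. 13 (2000), 725--739.
\bibitem{aw} R. Azencott, E. N. Wilson, Homogeneous manifolds with negative curvature I, Trans. Amer. Math. Soc. 215 (1976), 323--362; II, Mem. Amer. Math. Soc. 8 (1976), no. 178.
\bibitem{bbg} M. Barlow, R. Bass, C. Gui, The Liouville property and a conjecture of De Giorgi, Comm. Pure Appl. Math. 53 (2000), 1007--1038.
\bibitem{bhm} H. Berestycki, F. Hamel, R. Monneau, One-dimensional symmetry of bounded entire solutions of some elliptic equations, Duke Math. J. 103 (2000), 375--396.
\bibitem{bdt} J. Berndt, J. C. D\'{\i}az-Ramos, H. Tamaru, Hyperpolar homogeneous foliations on symmetric spaces of noncompact type, J. Differential Geom. 86 (2010), 191--235.
\bibitem{bt} J. Berndt, H. Tamaru, Homogeneous codimension one foliations on noncompact symmetric spaces, J. Differential Geom. 63 (2003), 1--40.
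\bibitem{bm} I. Birindelli, R. Mazzeo, Symmetry for solutions of two-phase semilinear elliptic equations on hyperbolic space, Indiana Univ. Math. J. 58 (2009), 2347--2368.
\bibitem{bo} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, Ann. Inst. Fourier 19 (1969), 277--304.
\bibitem{cf} H. Chan, X. Fern\'andez-Real, A. Figalli, E. Florit-Simon, J. Serra, Stable solutions of the Allen--Cahn equation in dimension three are one-dimensional, arXiv:2609.30194.
\bibitem{cg} X. Chen, J.-S. Guo, F. Hamel, H. Ninomiya, J.-M. Roquejoffre, Traveling waves with paraboloid like interfaces for balanced bistable dynamics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007), 369--393.
\bibitem{dkw} M. del Pino, M. Kowalczyk, J. Wei, On De Giorgi's conjecture in dimension $N\ge9$, Ann. of Math. 174 (2011), 1485--1569.
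\bibitem{f} A. Farina, Symmetry for solutions of semilinear elliptic equations in $\RR^N$ and related conjectures, Ricerche Mat. 48 (1999), 129--154.
\bibitem{gg} N. Ghoussoub, C. Gui, On a conjecture of De Giorgi and some related problems, Math. Ann. 311 (1998), 481--491.
\bibitem{he} E. Heintze, On homogeneous manifolds of negative curvature, Math. Ann. 211 (1974), 23--34.
\bibitem{ll} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei, K. Wu, Stable De Giorgi conjecture of the Allen--Cahn equation in $\RR^3$, arXiv:2609.21680.
\bibitem{mpt} H. Matano, F. Punzo, A. Tesei, Front propagation for nonlinear diffusion equations on the hyperbolic space, J. Eur. Math. Soc. 17 (2015), 1199--1227.
\bibitem{ms} R. Mazzeo, M. S\'aez, Multiple-layer solutions to the Allen--Cahn equation on hyperbolic space, Proc. Amer. Math. Soc. 142 (2014), 2859--2869.
\bibitem{oa} OpenAI, A positive resolution of De Giorgi's conjecture in dimension eight, preprint (2026), github.com/openai/math.
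\bibitem{oj} L. E. Osorio-Acevedo, \'A. Jaramillo, Rigidity and existence of Busemann profiles for the Allen--Cahn equation on Cartan--Hadamard manifolds, arXiv:2608.27257.
\bibitem{pp} A. Pisante, M. Ponsiglione, Phase transitions and minimal hypersurfaces in hyperbolic space, Comm. Partial Differential Equations 36 (2011), 819--849.
\bibitem{S} O. Savin, Regularity of flat level sets in phase transitions, Ann. of Math. 169 (2009), 41--78.
\bibitem{wi} E. N. Wilson, Isometry groups on homogeneous nilmanifolds, Geom. Dedicata 12 (1982), 337--346.
\end{thebibliography}

\end{document}
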